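\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{quest*}{Question}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Positive moment matrices and representing measures]{Positive moment matrices and representing measures in every degree and dimension}
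\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear functional on the polynomials of degree at most $2d$ in $n$ variables can have a representing measure only if its moment matrix is positive semidefinite. We determine how often this condition is sufficient, for all $n$ and $d$ at once. Let $N$ be the number of moments and let $d'=\min(d,n^2)$. Outside Hilbert's three cases, a random normalized positive moment matrix has a representing measure with probability $\binom{n+d'}{n}^{-\Theta(N)}$, where the implied constants are absolute. A random nonnegative polynomial is a sum of squares with probability of the same form. Blekherman proved such estimates for fixed degree. Our result also settles the opposite regime: for fixed $n\ge2$, both probabilities are $\exp(-\Theta(d^n))$. We identify the exponent, up to an additive error $O(\log n)$, with an explicit determinant. We also show that on every compact basic semialgebraic set of full dimension at least two, positivity conditions of any order linear in $d$ still suffice only with exponentially small probability.
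\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal P_{2d}$ be the space of real polynomials of degree at most $2d$ in $n$ variables, and let $N=\binom{n+2d}{n}$ be its dimension. The Truncated Moment Problem asks which linear functionals $L$ on $\mathcal P_{2d}$ have a \textit{representing measure}, that is, are given by integration against a positive Borel measure on $\RR^n$. The first necessary condition is that $L(p^2)\ge 0$ for all $p\in\mathcal P_d$, or equivalently that the \textit{moment matrix} $M_d(L)$ is positive semidefinite. We ask how often this condition is sufficient.

We begin with the known criteria. Blekherman and Fialkow \cite{BF} attach to $L$ its \textit{core variety} and prove that, when $L(1)>0$, a representing measure exists exactly when the core variety is nonempty. This criterion is complete but hard to evaluate, and the concrete criteria in use start from the moment matrix. The flat extension theorem of Curto and Fialkow \cite{CF} and the rank criterion of \cite{Ble3} are examples. Applied to $M_d(L)$, both concern singular matrices, which form a set of measure zero. For positive definite matrices the answer comes from Hilbert's theorem \cite{Hil} by duality (cf. \cite{FN}): positive definiteness guarantees a measure precisely when $n=1$, $d=1$, or $(n,d)=(2,2)$. We call these \textit{Hilbert's cases}.

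To measure the failure in the other cases, choose $L$ uniformly from the compact convex set
$$\{L \,\mid\, M_d(L)\succeq 0,\ \ L((1+\|x\|^2)^d)=1\}.$$
Let $\pp=\pp(n,d)$ be the probability that $L$ has a representing measure, or equivalently a nonempty core variety. Dually, choose a nonnegative form of degree $2d$ in $n+1$ variables uniformly among those with average $1$ on the unit sphere. Let $\qq=\qq(n,d)$ be the probability that it is a sum of squares.

Blekherman \cite{Ble2} proved that for \textit{fixed degree},
\begin{equation}\label{eq:ble}
c_d\,n^{-(d-1)/2}\le \qq(n,d)^{1/(N-1)}\le C_d\,n^{-(d-1)/2}.
\end{equation}
Erg\"ur \cite{Erg} extended these estimates to multihomogeneous forms. The constants deteriorate with $d$, and the upper bound says nothing when $n$ is fixed and $d$ is large. Yet this is the setting of classical moment theory, in which one knows many moments of a measure on the plane or in space. It is also a setting in which sums of squares of higher degree are known to approximate a given nonnegative polynomial well \cite{Rez,FF,TB}. As far as we know, the following question has been open for every $n\ge2$.

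\begin{quest*}
If the number of variables is fixed and the degree grows, do $\pp$ and $\qq$ tend to zero, and if so, how fast?
\end{quest*}

We answer this question as part of one estimate that is valid for all $n$ and $d$.

\subsection{Main Results}\label{sec:results}

Throughout, $n\ge 2$ and $d'=\min(d,n^2)$. The following is our main result.

\begin{thm*}[Theorem \ref{thm:main}]
There are absolute constants $c,C>0$ such that, outside Hilbert's cases,
$$\binom{n+d'}{n}^{-CN}\le\ \pp(n,d),\ \qq(n,d)\ \le\binom{n+d'}{n}^{-cN}.$$
In particular, for fixed $n\ge 2$ both probabilities are $\exp(-\Theta(d^n))$.
\end{thm*}

Thus positivity of the moment matrix almost never suffices in high degree, even in the plane. On the other hand, the loss per moment stops growing with the degree once $d$ reaches $n^2$.

The exponent can be located much more precisely. Let $H_r$ be the space of forms of degree $r$ on the unit sphere $S^n\subset\RR^{n+1}$. Put $N_r=\dim H_r=\binom{n+r}{n}$, and let $E_r(x,y)$ be the reproducing kernel of $H_r$ for the uniform probability measure. Define an operator $B$ on $H_{2d}$ and a number $\Lambda$ by
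$$Bf(x)=\frac1{N_d}\int E_d(x,y)^2f(y)\,dy,\qquad \Lambda=-\frac1N\log\det B .$$
The eigenvalues of $B$ are explicit (Lemma \ref{lem:eigen}).

\begin{thm*}[Theorem \ref{thm:det}]
For all $n\ge2$ and $d\ge1$, both $\frac1N\log\frac1\pp$ and $\frac1N\log\frac1\qq$ equal $\frac12\Lambda+O(\log n)$, with an absolute implied constant.
\end{thm*}

\begin{corollary*}[Corollary \ref{cor:regimes}]
Both $\frac1N\log\frac1\pp$ and $\frac1N\log\frac1\qq$ are asymptotic to
$$\tfrac d2\log\tfrac nd\ \text{ if } d\to\infty \text{ and } \tfrac nd\to\infty,\qquad\quad \tfrac n4\log\tfrac{d'}n\ \text{ if } n\to\infty \text{ and } \tfrac dn\to\infty .$$
\end{corollary*}

For fixed $n$ the error $O(\log n)$ hides the main term, and we need a different argument. That argument applies also to the Truncated $K$-Moment Problem and to positive extensions of higher order. Let $K$ be one of the following sets.
\begin{enumerate}
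\item[(a)] A compact set $\{q_1\ge0,\dots,q_a\ge0\}\subset\RR^n$, where the polynomials $q_i$ are all strictly positive at some point. In this case we put $H_r=\mathcal P_r$, and $\mathcal Q$ is the set of products of distinct $q_i$, including $1$.
\item[(b)] The sphere $S^n$, with $H_r$ as above and $\mathcal Q=\{1\}$.
\end{enumerate}
Integrals are taken with respect to the uniform probability measure on $K$. Let $V=H_{2d}$. Let $P\subset V$ be the cone of functions nonnegative on $K$, and let $M\subset V^*$ be the cone of functionals with a representing measure on $K$.

For $k\ge d$, let $\Sigma_k\subseteq P$ consist of the elements of $V$ that are sums of terms $qp^2$ with $q\in\mathcal Q$ and $p\in H_k$. Let $R_k\supseteq M$ consist of the functionals on $V$ having a linear extension that is nonnegative on all such terms. These are the conditions of Schm\"udgen's theorem \cite{Sch}, truncated at order $k$. A bar denotes the slice $\int f=1$ of a cone in $V$, or the slice $L(1)=1$ of a cone in $V^*$.

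\begin{thm*}[Theorem \ref{thm:local}]
Fix $K$ as in \textup{(a)} or \textup{(b)}, and fix $T\ge1$. There is $c>0$ such that, for all large $d$ and all $d\le k\le Td$,
$$\vol\bar M\le e^{-cN}\vol\bar R_k\qquad\text{and}\qquad \vol\bar\Sigma_k\le e^{-cN}\vol\bar P .$$
\end{thm*}

Homogenization identifies $\mathcal P_{2d}$ with the space $V$ of case (b). The functionals with a representing measure on $\RR^n$ then form a convex cone with closure $M=P^*$ \cite[Proposition 2.1]{BF}. Writing $\Sigma=\Sigma_d$, so that $R_d=\Sigma^*$, we get
$$\pp=\vol\bar M/\vol\bar R_d,\qquad \qq=\vol\bar\Sigma/\vol\bar P .$$

\begin{remark*}
Several ideas below come from elsewhere. Lemma \ref{lem:peierls} is a version of the Peierls argument \cite{Pei}. Placing a fixed local model in many cells of size $1/d$ recalls the barriers of Nazarov and Sodin \cite{NS}, and shrinking a polynomial that is not a sum of squares to a point goes back to Scheiderer \cite{Sche}. Averaging against a squared kernel is the method of \cite{Rez,Ble1,FF}. Blekherman \cite{Ble2} bounded the volume of $\bar\Sigma$ by its mean width, and difference bodies were used for similar cones in \cite{KSZ}. The main new step is Proposition \ref{prop:upper}. It takes the mean width in a metric adapted to $B$, and only after localizing on the sphere, which makes the estimate uniform in the degree.
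\end{remark*}

\section{Local Obstructions}\label{sec:local}

We first show that many nearly independent ways of leaving a cone force it to be exponentially small.

\begin{lemma}\label{lem:peierls}
Let $\cC\subseteq\cC'$ be convex cones in $\RR^N$, and let a bar denote the slice $\eta=1$, where $\eta$ is a linear functional. Assume that $\eta>0$ on $\cC\setminus\{0\}$ and that $\bar\cC$ is bounded. Let $g_1,\dots,g_m\in\cC'$, and let $\ell_1,\dots,\ell_m$ be linear functionals nonnegative on $\cC$. Suppose that for some $A\ge1$:
\begin{enumerate}
\item $\ell_j(g_j)=-1$ and $\sum_{i\ne j}|\ell_j(g_i)|\le\frac14$ for all $j$;
\item $0\le\eta(g_j)\le A/N$ for all $j$;
\item $\sum_j\ell_j\le Am\,\eta$ on $\cC$.
\end{enumerate}
Then $\vol\bar\cC\le 2\,(1+e^{-16A^2})^{-m/2}\vol\bar\cC'$.
\end{lemma}

\begin{proof}
Let $\pi$ be the measure with density $e^{-N\eta}$ on the half-space $\eta>0$. The $\pi$-measure of a cone is proportional to the volume of its slice. We may assume that $\pi(\cC)>0$. The mean of $\eta$ on $\cC$ is $1$, so the set $G=\{f\in\cC\mid\eta(f)\le2\}$ satisfies $\pi(G)\ge\pi(\cC)/2$. By (3), each $f\in G$ has at least $m/2$ indices $j$ with $\ell_j(f)\le4A$.

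For $J\subseteq\{1,\dots,m\}$, put
$$G_J=\{f\in G\mid \ell_j(f)\le4A\text{ for all }j\in J\},\qquad G_J'=G_J+16A\sum_{j\in J}g_j\subseteq\cC'.$$
By (1), on $G_J'$ we have $\ell_j\le-8A$ for $j\in J$, and $\ell_j\ge-4A$ for $j\notin J$. Hence the sets $G'_J$ are pairwise disjoint. By (2),
$$\pi(\cC')\ge\sum_J\pi(G'_J)\ge\sum_Je^{-16A^2|J|}\pi(G_J)\ge(1+e^{-16A^2})^{m/2}\,\pi(G).\qedhere$$
\end{proof}

We now construct the $g_j$ and $\ell_j$. In the rest of this section constants may depend on $n$, $K$, $\mathcal Q$ and $T$, and $d$ is large. Note that $N\asymp d^n$.

In case (a), choose a closed cube $U$ such that all $q_i$ are positive on the concentric cube $3U$, and let $\delta$ be the Euclidean distance. In case (b), put $U=2U=3U=S^n$, and let $\delta(x,y)$ be the geodesic distance from $x$ to $\pm y$. The weight
$$\omega_x(y)=(1+d\,\delta(x,y))^{-n-1}$$
satisfies $\omega_x(z)\omega_y(z)\le\omega_x(y)$ and $\int\omega_x\le Cd^{-n}$.

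For $h\in H_r$ with $r\le(T+3)d$, for $|\alpha|\le4$ and for $p\in\{1,2\}$, we have
\begin{equation}\label{eq:nik}
|\partial^\alpha h|\le C\,d^{|\alpha|+n/p}\,\|h\|_{L^p(3U)}\quad\text{on }2U.
\end{equation}
In case (a), rescale $3U$ to $[-1,1]^n$ and apply the Bernstein and Nikolskii inequalities to the trigonometric polynomial $h(\cos t_1,\dots,\cos t_n)\prod_j\sin t_j$. In case (b), combine $\|h\|_\infty\le N_r^{1/p}\|h\|_p$ with Kellogg's inequality $\|\nabla h\|_\infty\le r\|h\|_\infty$ \cite{Kel}.

\begin{proposition}\label{prop:pair}
Let $d\le k\le Td$. For each $x\in U$ there are $g_x\in P$ and $\ell_x\in R_k$, with $\ell_x\ge0$ on $\Sigma_k$, such that
$$\ell_x(g_x)=-1,\qquad g_x\le C\omega_x^2\ \text{ on }K,\qquad |\ell_x(f)|\le Cd^n\int f\,\omega_x^2\ \text{ for all }f\in P.$$
\end{proposition}

\begin{proof}
The Motzkin polynomial $F(u)=u_1^4u_2^2+u_1^2u_2^4-3u_1^2u_2^2+1$ is nonnegative on $\RR^n$ and is not a sum of squares. The sums of squares in $\mathcal P_6$ form a closed cone. Hence there is a functional $\ell$ on $\mathcal P_6$ with $\ell(F)=-1$ and $\ell(p^2)\ge c\|p\|^2$ for $p\in\mathcal P_3$, where $\|\cdot\|$ is a fixed norm. Write $\ell(f)=\sum_i\gamma_if(u^{(i)})$, with finitely many points $u^{(i)}\in\RR^n$ and real coefficients $\gamma_i$.

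Let $0<\varepsilon\le1$, to be chosen later. Let $e_1,\dots,e_n$ be an orthonormal basis of $\RR^n$ in case (a), and of $x^\perp$ in case (b). For bounded $u\in\RR^n$, let $x(u)$ be the point of $K$ near $x$ with $\langle e_j,x(u)-x\rangle=\varepsilon u_j/d$ for all $j$.

Take $q\in\mathcal Q$ and $h\in H_r$ with $r\le(T+1)d$, and put $b=(d^n\int qh^2)^{1/2}$. By \eqref{eq:nik} and Taylor's theorem, there is $p\in\mathcal P_3$ with
$$(\sqrt q\,h)(x(u^{(i)}))=p(u^{(i)})+O(\varepsilon^4b)\quad\text{for all }i.$$
Therefore
\begin{equation}\label{eq:almost}
\sum_i\gamma_i\,(qh^2)(x(u^{(i)}))\ \ge\ c\|p\|^2-C\|p\|\varepsilon^4b-C\varepsilon^8b^2\ \ge\ -C_1\varepsilon^8d^n\int qh^2,
\end{equation}
where $C_1$ does not depend on $\varepsilon$.

Next we need a peak polynomial. Let $m$ be the largest odd integer with $m(n+4)\le d-3$, and put
$$\varphi_x(y)=\Big(\frac{\sin(m\arcsin t)}{mt}\Big)^{n+4}.$$
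Here $t=\delta(x,y)/\operatorname{diam}K$ in case (a), and $t=\sin\delta(x,y)$ in case (b). This is a polynomial in $t^2$, so $\varphi_x\in H_r$ for some $r\le d-3$. Moreover,
\begin{equation}\label{eq:peak}
|\varphi_x(y)|\le C(1+d\,\delta(x,y))^{-n-4},\qquad \varphi_x(y)=1+O(d^2\delta(x,y)^2).
\end{equation}
Define
\begin{align*}
\ell_x(f)&=\varepsilon^{-6}\sum_i\gamma_i\,(f\varphi_x^2)(x(u^{(i)}))+C_1\varepsilon^2d^n\int f\varphi_x^2,\\
g_x(y)&=\varepsilon^6F\Big(\tfrac d\varepsilon\langle e_1,y-x\rangle,\dots,\tfrac d\varepsilon\langle e_n,y-x\rangle\Big)\,\varphi_x(y)^2 .
\end{align*}
Applying \eqref{eq:almost} to $h=p\varphi_x$ gives $\ell_x(qp^2)\ge0$ for all $q\in\mathcal Q$ and $p\in H_k$. We have $g_x\in P$; in case (b) this uses that $F$ is even. By \eqref{eq:peak}, $g_x\le C\omega_x^2$ with $C$ independent of $\varepsilon$. It follows that
$$\ell_x(g_x)=\sum_i\gamma_iF(u^{(i)})\big(1+O(\varepsilon^2)\big)+O(\varepsilon^2)=-1+O(\varepsilon^2).$$
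Fix $\varepsilon$ so that the error is at most $\frac12$, and rescale $g_x$ so that $\ell_x(g_x)=-1$. The bound on $|\ell_x(f)|$ follows from \eqref{eq:nik} with $p=1$ and $\alpha=0$, applied to $f\varphi_x^2$.
\end{proof}

\begin{theorem}\label{thm:local}
Fix $K$ as in \textup{(a)} or \textup{(b)}, and fix $T\ge1$. There is $c>0$ such that, for all large $d$ and all $d\le k\le Td$,
$$\vol\bar M\le e^{-cN}\vol\bar R_k\qquad\text{and}\qquad \vol\bar\Sigma_k\le e^{-cN}\vol\bar P .$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pair}, $|\ell_x(g_y)|\le Cd^n\int\omega_x^2\omega_y^2\le C\omega_x(y)$. Let $x_1,\dots,x_m$ be a maximal subset of $U$ with mutual distances at least $R/d$, where $R\ge1$, and write $g_j,\ell_j$ for $g_{x_j},\ell_{x_j}$. Counting points in annuli gives
$$\sum_{i\ne j}\omega_{x_j}(x_i)\le C/R,\qquad \sum_j\omega_{x_j}\le C\ \text{ on }K.$$
Fix $R$ so large that $\sum_{i\ne j}|\ell_j(g_i)|\le\frac14$ and $\sum_{i\ne j}|\ell_i(g_j)|\le\frac14$ for all $j$. Then $m\asymp d^n\asymp N$.

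We have $\int g_j\le Cd^{-n}$, and $\sum_j\ell_j(f)\le Cd^n\int f$ for $f\in P$. So Lemma \ref{lem:peierls} applies to $\Sigma_k\subseteq P$ with $\eta(f)=\int f$ and with $A$ independent of $d$. This proves the second inequality.

For the first, apply the lemma to $M\subseteq R_k$ with $\eta(L)=L(1)$. Use the vectors $d^{-n}\ell_j\in R_k$ and the functionals $L\mapsto d^nL(g_j)$. Condition (2) holds because $0\le\ell_j(1)\le C$. Condition (3) holds because $\sum_jg_j\le C$ on $K$.
\end{proof}

Extensions of high enough order do suffice for most functionals. The kernel method of \cite{Rez,FF} gives the following bound.

\begin{proposition}\label{prop:high}
In case \textup{(b)} there is $C_n$ such that, for $k\ge C_nd$, both $\vol\bar M/\vol\bar R_k$ and $\vol\bar\Sigma_k/\vol\bar P$ are at least $\exp(-C_nNd^2/k^2)$. In particular, both tend to $1$ if $k/d^{1+n/2}\to\infty$.
\end{proposition}

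\begin{proof}
Construct $\varphi_y$ with $k$ in place of $d$, and put $Af=\int f(y)\varphi_y^2\,dy/\int\varphi_y^2$. This operator commutes with rotations, preserves $V$ and integrals, and maps $P$ into $\Sigma_k$. Its adjoint maps $R_k$ into $P^*=M$. So both ratios are at least $|\det A|$.

Each eigenvalue of $A$ is the mean, with weight $\varphi_y^2$, of a zonal harmonic of even degree at most $2d$ that equals $1$ at $y$. By Bernstein's inequality this harmonic is at least $1-2d^2\delta(y,\cdot)^2$. By \eqref{eq:peak}, the mean of $\delta(y,\cdot)^2$ is $O(k^{-2})$. Hence every eigenvalue is at least $1-O(d^2/k^2)$.
\end{proof}

\section{The Moment Matrix Operator}\label{sec:operator}

From now on $K=S^n$, and all constants are absolute. Let $\cH_r$ be the space of spherical harmonics of degree $r$. Its dimension is $h_r=N_r-N_{r-2}$, and we denote its reproducing kernel by $Z_r$. Put
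$$\nu=\tfrac{n-1}2,\qquad \mu=\tfrac{n+1}2,\qquad \theta=1+\tfrac nd,\qquad [\kappa]_r=\binom{r+\kappa-1}{r}.$$
Then $N_r=[2\mu]_r$, $h_r=\frac{r+\nu}{\nu}[2\nu]_r$, and $\sum_{j\le r}[\kappa]_j=[\kappa+1]_r$. In terms of Gegenbauer polynomials evaluated at $\langle x,y\rangle$, we have $Z_r=\frac{r+\nu}{\nu}C^\nu_r$ and $E_r=Z_r+Z_{r-2}+\dots=C_r^\mu$ \cite[Chapter 1, Appendix B]{DX}.

We will use Dougall's formula \cite[Theorem 6.8.2]{AAR}: for $\kappa>0$,
\begin{equation}\label{eq:dougall}
C^\kappa_iC^\kappa_m=\sum_l\frac{l+\kappa}{\sigma+\kappa}\,\frac{[\kappa]_{\sigma-i}[\kappa]_{\sigma-m}[\kappa]_{\sigma-l}}{[\kappa]_\sigma}\,\frac{[2\kappa]_\sigma}{[2\kappa]_l}\,C^\kappa_l,\qquad \sigma=\frac{i+m+l}2 .
\end{equation}
The sum runs over those $l$ for which $\sigma-i$, $\sigma-m$ and $\sigma-l$ are nonnegative integers. Large indices in this formula can be shifted cheaply: if $1\le\kappa\le n+1$ and $r+1\ge d/2$, then
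\begin{equation}\label{eq:shift}
1\le\frac{[\kappa]_{r+1}}{[\kappa]_r}\le\theta^2,\qquad 1\le\frac{r+1+\kappa}{r+\kappa}\le\theta .
\end{equation}

For $0\le s\le d$, let $\lambda_s$ be the eigenvalue of $B$ on $\cH_{2d-2s}$, and let $w_s=h_{2d-2s}/N$. Thus $\sum_sw_s=1$ and $\Lambda=-\sum_sw_s\log\lambda_s$. Since $N_{r-1}/N_r=r/(r+n)$ and $h_r$ increases with $r$, we have
\begin{equation}\label{eq:weights}
\sum_{s\ge j}w_s=\frac{N_{2d-2j}}{N_{2d}}\le\theta^{-j},\qquad \sum_ssw_s\le\frac dn,\qquad w_s\le w_0\le\frac nd .
\end{equation}

\begin{lemma}\label{lem:eigen}
We have $0<\lambda_0\le\dots\le\lambda_d=1$ and $\lambda_0=[\mu]_d^2/([\mu]_{2d}N_d)$. Moreover,
\begin{equation}\label{eq:Lambda}
\Lambda=-\sum_sw_s\log\big(\lambda_0[\mu+1]_s\big)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:dougall} with $\kappa=\mu$ gives $E_d^2=\sum_{j=0}^da_jE_{2d-2j}$, where
$$a_j=\frac{2d-2j+\mu}{2d-j+\mu}\cdot\frac{[\mu]_j\,[\mu]_{d-j}^2\,N_{2d-j}}{[\mu]_{2d-j}\,N_{2d-2j}}>0 .$$
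Hence $N_d\lambda_s=a_0+\dots+a_s$. Together with $B1=1$, this proves the first assertions.

We claim that $\lambda_s=\lambda_0[\mu+1]_s\,\theta^{O(s)}$ for all $s$. For $j\le d/2$, \eqref{eq:shift} gives $a_j=a_0[\mu]_j\,\theta^{O(j)}$. Summing over $j$ proves the claim for $s\le d/2$.

Now let $s\ge s_0=\lfloor d/2\rfloor$. By \eqref{eq:shift} and the case just treated, $\lambda_0[\mu+1]_s=\lambda_{s_0}\theta^{O(d)}$. Since $N_d=\sum_j[\mu]_{d-j}[\mu]_j\le[\mu]_d[\mu+1]_d$, we also have
$$\lambda_0[\mu+1]_d\ge[\mu]_d/[\mu]_{2d}\ge\theta^{-2d}.$$
So $\theta^{-O(d)}\le\lambda_{s_0}\le\lambda_s\le1$. Both $\lambda_s$ and $\lambda_0[\mu+1]_s$ are therefore $\theta^{O(d)}$, and the claim follows for $s>d/2$.

Finally, $\sum_ssw_s\log\theta\le\frac dn\log(1+\frac nd)\le1$, which gives \eqref{eq:Lambda}.
\end{proof}

\begin{proposition}\label{prop:Lambda}
For all $n\ge2$ and $d\ge1$:
\begin{enumerate}
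\item $\frac d2\log\theta\le d\log(1+\frac n{2d})\le\Lambda\le\log N_d\le d\log(e\theta)$;
\item $\Lambda=\frac n2\log(1+\frac{d'}n)+O(n)$, and in particular $\Lambda=O(n\log n)$;
\item $\Lambda\asymp\log N_{d'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\tr B=N_d$. By the inequality between the arithmetic and geometric means, $\Lambda\ge\log(N_{2d}/N_d)\ge d\log(1+\frac n{2d})$. Since $[\mu]_{2d}\le[\mu]_d^2$, we also have $\Lambda\le-\log\lambda_0\le\log N_d$. The two outer inequalities are elementary.

(2) For $\kappa\in\{\nu,\mu,n\}$, Stirling's formula gives
$$\log[\kappa+1]_r=\kappa\log(1+r/n)+O(n),$$
uniformly in $r\ge0$. As $n-\nu=\mu$, Lemma \ref{lem:eigen} yields
$$\Lambda=\mu\log\Big(1+\frac dn\Big)-\mu\sum_sw_s\log\Big(1+\frac sn\Big)+O(n).$$
By Jensen's inequality and \eqref{eq:weights}, the sum is at most $\log(1+d/n^2)$. Since $w_s\le n/d$, we have $\sum_sw_s\log(s+1)\ge\log(d/n)-1$. So the sum is at least $\log(d/n^2)-1$, and it is also nonnegative. Hence it equals $\log(1+d/n^2)+O(1)$, and (2) follows.

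(3) Let $A$ be a large constant. If $d'\ge An$, use (2) and $\log N_{d'}=n\log(1+d'/n)+O(n)$. If $d=d'<An$, use (1). In the remaining case $n<A$, and both sides lie between positive constants, by (1) and (2).
\end{proof}

\section{Volume Estimates}\label{sec:volume}

For a convex body $A$ in a Euclidean space of dimension $D$, let $\vr(A)$ be the radius of the ball with the same volume. Suppose that $A$ has its centroid at the origin, and let $g$ be a standard Gaussian vector. Then
\begin{gather}
c\le\vr(A)\vr(A^\circ)\le1,\qquad \vr(A-A)\le4\vr(A),\qquad \vr(A)\le2\vr(A\cap-A),\label{eq:convex}\\
\vr(A)\le CD^{-1/2}\,\EE\sup_{a\in A}\langle g,a\rangle .\label{eq:urysohn}
\end{gather}
These are the inequalities of Bourgain--Milman and Santal\'o, Rogers--Shephard, Milman--Pajor, and Urysohn; see \cite{AGM,MP}.

We also use two Gaussian inequalities. \v Sid\'ak's lemma \cite{Sid} states that $\Pr(\max_i|\xi_i|\le t)\ge\prod_i\Pr(|\xi_i|\le t)$ for centered jointly Gaussian variables $\xi_i$. The noncommutative Khintchine inequality \cite{Buc} states that a centered Gaussian symmetric matrix $X$ satisfies
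\begin{equation}\label{eq:nck}
\EE\tr X^{2j}\le(2j)^j\tr\big((\EE X^2)^j\big)\qquad(j\ge1).
\end{equation}

Identify $V^*$ with $V$ by the $L^2$ inner product. By rotation invariance, $\bar P$, $\bar\Sigma$, $\bar M$ and $\bar R_d$ all have the constant function $1$ as centroid. Put $P_0=\bar P-1$ and $\Sigma_0=\bar\Sigma-1$. These are convex bodies in the space $V_0=1^\perp$, which has dimension $N-1$. Since $\bar M-1=-P_0^\circ$ and $\bar R_d-1=-\Sigma_0^\circ$, \eqref{eq:convex} gives
\begin{equation}\label{eq:dual}
\frac1N\log\frac1\qq=\frac{N-1}N\log\frac{\vr(P_0)}{\vr(\Sigma_0)},\qquad \frac1N\log\frac1\pp=\frac1N\log\frac1\qq+O(1).
\end{equation}

The volume radius of $P_0$ hardly depends on the degree. The proof follows an argument of Gluskin \cite{Glu}.

\begin{lemma}\label{lem:P}
We have $c\,(n\log n)^{-1/2}\le\vr(P_0)\le2$.
\end{lemma}

\begin{proof}
The set $P_0\cap-P_0=\{h\in V_0\mid\|h\|_\infty\le1\}$ lies in the unit ball of $V_0$. This gives the upper bound.

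Let $Y$ be a maximal $\frac1{4d}$-separated subset of $S^n$. A cap of radius $r$ has measure at least $(r/\pi)^n$, so $|Y|\le(8\pi d)^n\le(4\pi n)^nN$. By Bernstein's inequality, $\|h\|_\infty\le2\max_Y|h|$ for $h\in V$. If $g$ is standard Gaussian in $V_0$, then each $g(y)$ has variance $N-1$. For $t=C\sqrt{n\log n}$, \v Sid\'ak's lemma gives
$$\Pr\big(\|g\|_\infty\le2t\sqrt N\big)\ge(1-e^{-t^2/2})^{|Y|}\ge e^{-N}.$$
The Gaussian density is at most $(2\pi)^{-(N-1)/2}$. So the set $\{\|h\|_\infty\le2t\sqrt N\}$ has volume radius at least $c\sqrt N$, and the lower bound follows.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\vr(\Sigma_0)\ge\frac12(\det B)^{1/(2N-2)}$.
\end{lemma}

\begin{proof}
For $f\in V$, let $\mathcal Tf$ be the symmetric operator on $H_d$ defined by $\langle(\mathcal Tf)p,q\rangle=\int fpq$. This is the moment matrix of $f$. The adjoint $\mathcal T^*$ sends a Gram matrix $Q$ to the form that it represents. We have $\int\mathcal T^*Q=\tr Q$ and $\mathcal T^*\mathcal T=N_dB$.

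Let $h\in V_0$ with $\|h\|_2\le1$, and put $Q=N_d^{-1}\mathcal TB^{-1/2}h$. Then $\mathcal T^*Q=B^{1/2}h$ and $\tr Q=0$. The Hilbert--Schmidt norm of $Q$ is at most $N_d^{-1/2}$, so its trace norm is at most $1$. Thus the positive and negative parts of $Q$ have the same trace, which is at most $\frac12$. It follows that $B^{1/2}h\in\frac12(\Sigma_0-\Sigma_0)$. Now apply the Rogers--Shephard inequality.
\end{proof}

We next show that this bound is sharp up to a power of $n$, whatever the degree.

\begin{proposition}\label{prop:upper}
If $n\ge10^4$ and $d\ge100$, then $\vr(\Sigma_0)\le n^C(\det B)^{1/(2N-2)}$.
\end{proposition}

\begin{proof}
Set
$$r=\lfloor d/n^6\rfloor,\qquad p=n^2,\qquad d_1=d+pr,\qquad u=(p+2)r,\qquad s_*=\Big\lfloor\frac{2\log n}{\log\theta}\Big\rfloor .$$
Then $u\le2d/n^4$. Since $d\log\theta$ increases with $d$, it is at least $50\log n$, and so $s_*\le d/25$. We also have
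$$\theta^u\le2,\qquad\theta^{s_*}\le n^2,\qquad\sum_{s>s_*}w_s\le n^{-2},$$
where the last inequality comes from \eqref{eq:weights}. Let $\rho$ be the operator on $V$ that acts on $\cH_{2d-2s}$ by the positive scalar $\rho_s$, where
$$\rho_s^2=\frac1{\lambda_0[\mu+1]_{s+u}}\ \text{ for }s\le s_*,\qquad \rho_s=1\ \text{ for }s>s_* .$$
Let $g$ be standard Gaussian in $V$ and put $G=\rho g$. The covariance kernel of $G$ is $\Gamma=\sum_s\rho_s^2Z_{2d-2s}$. We will estimate the mean width of $\rho(\Sigma_0\cap-\Sigma_0)$.

\smallskip
\textit{Step 1: the determinant of $\rho$.} We claim that
\begin{equation}\label{eq:rho}
\sum_sw_s\log\rho_s^2\ge\Lambda-C .
\end{equation}
Put $b_s=-\log(\lambda_0[\mu+1]_s)$. This sequence decreases, and its mean is $\Lambda+O(1)=O(n\log n)$ by \eqref{eq:Lambda} and Proposition \ref{prop:Lambda}. Hence $\sum_{s>s_*}w_sb_s\le n^{-2}\cdot O(n\log n)\le C$. For $s\le s_*$, since $s+j\ge\sqrt{(s+1)j}$ for $j\ge1$,
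$$b_s-\log\rho_s^2=\sum_{j=1}^u\log\Big(1+\frac\mu{s+j}\Big)\le2\mu\sqrt{\frac u{s+1}} .$$
As $w_s\le n/d$, the weighted sum of these differences is at most $C\mu n\sqrt{u/d}\le C$. This proves \eqref{eq:rho}.

\smallskip
\textit{Step 2: a variance bound.} We claim that the integral operator with kernel $\Gamma E_{d_1}$ has norm at most $v=n^CN$ on $H_{d+u}$. For zonal harmonics with a common pole, put $\tau(i,m,l)=\int Z_iZ_mZ_l$. The eigenvalue of the operator on $\cH_i$ is
$$\sum_s\rho_s^2\,v_s(i),\qquad\text{where}\quad v_s(i)=\frac1{h_i}\sum_{l\le d_1,\ l\equiv d_1\,(2)}\tau(i,2d-2s,l).$$
By \eqref{eq:dougall} with $\kappa=\nu$, the nonzero values of $\tau$ are
$$\tau(i,m,l)=\frac{(i+\nu)(m+\nu)(l+\nu)}{\nu^2(\sigma+\nu)}\cdot\frac{[\nu]_{\sigma-i}[\nu]_{\sigma-m}[\nu]_{\sigma-l}[2\nu]_\sigma}{[\nu]_\sigma}>0 .$$
Since $\sum_l\tau(i,m,l)=h_ih_m$, we have $v_s(i)\le h_{2d-2s}$. So the terms with $s>s_*$ contribute at most $N$.

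Now let $s\le s_*$ and $m=2d-2s$, and let $i,l\le d+u$ with $\tau(i,m,l)\ne0$. Then $i+l\ge m$. Put $z=2s_*+u$, so that $z\le d/3$ and $\theta^z\le2n^4$. The numbers $i$, $l$, $\sigma-i$, $\sigma-l$ are within $3z/2$ of $d$, and $m$, $\sigma$ are within $3z/2$ of $2d$. By \eqref{eq:shift},
$$\frac{\tau(i,m,l)}{h_i}\le n^C\,[\nu]_{\sigma-m}\,\frac{\tau(d,2d,d)}{h_d}.$$
Here $\tau(d,2d,d)=\int E_d^2Z_{2d}=N_dh_{2d}\lambda_0$. Also $N_dh_{2d}/h_d\le N$, because $h_j/N_j$ decreases with $j$. Distinct $l$ give distinct values of $\sigma-m$, and these lie between $0$ and $s+u$. Therefore $v_s(i)\le n^CN\lambda_0[\mu]_{s+u}$, and
$$\sum_{s\le s_*}\rho_s^2v_s(i)\le n^CN\sum_{s\le s_*}\frac\mu{s+u+\mu}\le n^CN\,\frac{\mu d}{r+1}\le n^{C+7}N .$$
This proves the claim.

\smallskip
\textit{Step 3: localization.} For $y\in S^n$, put $\psi_y=E_r(y,\cdot)/N_r$ and $I_j=\int\psi_y^{2j}$. Then $|\psi_y|\le1$ and $I_1=1/N_r$. Since $\psi_y^{p+1}\in H_{(p+1)r}$ takes the value $1$ at $y$, we have $I_{p+1}\ge1/N_{(p+1)r}$. The sequence $I_j$ is log-convex, so
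$$\frac{I_p}{I_{p+1}}\le\Big(\frac{I_1}{I_{p+1}}\Big)^{1/p}\le(p+1)^{n/p}\le3 .$$

Let $X_y$ be the compression to $H_{d_1}$ of multiplication by $G\psi_y^2$. Take $h\in\Sigma_0\cap-\Sigma_0$ and put $f=1+h$. Then $f\in\Sigma$ and $0\le f\le2$. So $f\psi_y^{2p}$ is a sum of squares of elements of $H_{d_1}$, and its integral is at most $2I_p$. Since $\int\psi_y(x)^{2p+2}dy=I_{p+1}$ for every $x$, we obtain
\begin{equation}\label{eq:localize}
\langle G,f\rangle=\frac1{I_{p+1}}\int\big\langle G\psi_y^2,\,f\psi_y^{2p}\big\rangle\,dy\le6\int\|X_y\|\,dy .
\end{equation}

For $q\in H_{d_1}$ we have $\psi_y^2q\in H_{d+u}$. By Step 2,
$$\EE\|X_yq\|_2^2=\iint(\Gamma E_{d_1})(x,x')\,(\psi_y^2q)(x)\,(\psi_y^2q)(x')\,dx\,dx'\le v\int\psi_y^4q^2 .$$
Hence $\EE X_y^2$ has norm at most $v$, and its trace is at most
$$vN_{d_1}I_2\le vN_{d_1}/N_r\le v\,(3n^6)^n .$$
Applying \eqref{eq:nck} with $j=\lceil n\log(3n^6)\rceil$ gives
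$$\EE\|X_y\|\le\sqrt{2jv}\,(3n^6)^{n/(2j)}\le n^C\sqrt N .$$

\smallskip
\textit{Step 4: conclusion.} We have $\langle g,\rho h\rangle=\langle G,f\rangle-\langle G,1\rangle$, and the last term has mean zero. So \eqref{eq:localize} and \eqref{eq:urysohn} give $\vr(\rho(\Sigma_0\cap-\Sigma_0))\le n^C$. Since $\rho_d=1$, the determinant of $\rho$ on $V_0$ equals its determinant on $V$. By \eqref{eq:rho}, this is at least $e^{-CN}(\det B)^{-1/2}$. The last inequality in \eqref{eq:convex} completes the proof.
\end{proof}

\begin{theorem}\label{thm:det}
For all $n\ge2$ and $d\ge1$, both $\frac1N\log\frac1\pp$ and $\frac1N\log\frac1\qq$ equal $\frac12\Lambda+O(\log n)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
By \eqref{eq:dual} it is enough to treat $\qq$. Lemmas \ref{lem:P} and \ref{lem:lower} give $\frac1N\log\frac1\qq\le\frac12\Lambda+\log4$. If $n\ge10^4$ and $d\ge100$, the lower bound follows from Lemma \ref{lem:P} and Proposition \ref{prop:upper}. Otherwise $\Lambda=O(\log n)$ by Proposition \ref{prop:Lambda}, and the lower bound follows from $\qq\le1$.
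\end{proof}

\begin{cor}\label{cor:regimes}
Both $\frac1N\log\frac1\pp$ and $\frac1N\log\frac1\qq$ are asymptotic to $\frac d2\log\frac nd$ if $d\to\infty$ and $n/d\to\infty$. Both are asymptotic to $\frac n4\log\frac{d'}n$ if $n\to\infty$ and $d/n\to\infty$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:det} with parts (1) and (2) of Proposition \ref{prop:Lambda}. In both regimes $\log n=o(\Lambda)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, outside Hilbert's cases,
$$\binom{n+d'}{n}^{-CN}\le\ \pp(n,d),\ \qq(n,d)\ \le\binom{n+d'}{n}^{-cN}.$$
In particular, for fixed $n\ge 2$ both probabilities are $\exp(-\Theta(d^n))$.
\end{theorem}

\begin{proof}
Let $\xi$ be either $\frac1N\log\frac1\pp$ or $\frac1N\log\frac1\qq$. We must show that $\xi\asymp\log N_{d'}$. The upper bound on $\xi$ follows from Theorem \ref{thm:det} and Proposition \ref{prop:Lambda}(3), since $N_{d'}>n$. For the lower bound, fix a large constant $d_0$ and then a large constant $n_0\ge d_0^2$. There are three cases.

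Suppose that $n\ge n_0$ and $d\ge d_0$. Then $\Lambda\ge\frac d2\log\theta\ge\frac{d_0}4\log n$. So the error in Theorem \ref{thm:det} is at most $\Lambda/4$, and $\xi\ge\Lambda/4\ge c\log N_{d'}$.

Suppose that $n\ge n_0$ and $2\le d<d_0$. Then \eqref{eq:ble} and \eqref{eq:dual} give $\xi\ge\frac14\log n$, while $\log N_{d'}\le d_0\log(n+1)$.

Finally, suppose that $n<n_0$, so that $\log N_{d'}$ is bounded. Theorem \ref{thm:local}, in case (b) with $T=1$, gives $\xi\ge c$ for all large $d$. Only finitely many pairs $(n,d)$ remain. For each of them, Hilbert's theorem shows that the inclusions of convex bodies $\bar\Sigma\subset\bar P$ and $\bar M\subset\bar R_d$ are strict, so $\xi>0$.
\end{proof}

\begin{remark}
Two questions are left open. First, we have not shown that $\pp^{1/N}$ and $\qq^{1/N}$ converge when $n$ is fixed and $d\to\infty$. We know only that their limit points lie in $(0,1)$ and are of the form $n^{-n/4}e^{O(n)}$. Second, consider the least order $k$ for which most functionals on the sphere with a positive extension of order $k$ have a representing measure. By Theorem \ref{thm:local} and Proposition \ref{prop:high}, it grows faster than $d$ and no faster than $d^{1+n/2}$. We do not know its exact order.
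\end{remark}

\begin{thebibliography}{AGM}

\bibitem[AAR]{AAR} G. E. Andrews, R. Askey and R. Roy, \textit{Special Functions}, Cambridge University Press, 1999.

\bibitem[AGM]{AGM} S. Artstein-Avidan, A. Giannopoulos and V. D. Milman, \textit{Asymptotic Geometric Analysis, Part I}, Amer. Math. Soc., 2015.

\bibitem[Ble1]{Ble1} G. Blekherman, Convexity properties of the cone of nonnegative polynomials, \textit{Discrete Comput. Geom.} 32 (2004), 345--371.

\bibitem[Ble2]{Ble2} G. Blekherman, There are significantly more nonnegative polynomials than sums of squares, \textit{Israel J. Math.} 153 (2006), 355--380.

\bibitem[Ble3]{Ble3} G. Blekherman, Positive Gorenstein ideals, \textit{Proc. Amer. Math. Soc.} 143 (2015), 69--86.

\bibitem[BF]{BF} G. Blekherman and L. Fialkow, The core variety and representing measures in the truncated moment problem, \textit{J. Operator Theory} 84 (2020), 185--209.

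\bibitem[Buc]{Buc} A. Buchholz, Operator Khintchine inequality in non-commutative probability, \textit{Math. Ann.} 319 (2001), 1--16.

\bibitem[CF]{CF} R. Curto and L. Fialkow, Truncated $K$-moment problems in several variables, \textit{J. Operator Theory} 54 (2005), 189--226.

\bibitem[DX]{DX} F. Dai and Y. Xu, \textit{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem[Erg]{Erg} A. A. Erg\"ur, Multihomogeneous nonnegative polynomials and sums of squares, \textit{Discrete Comput. Geom.} 60 (2018), 318--344.

\bibitem[FF]{FF} K. Fang and H. Fawzi, The sum-of-squares hierarchy on the sphere and applications in quantum information theory, \textit{Math. Program.} 190 (2021), 331--360.

\bibitem[FN]{FN} L. Fialkow and J. Nie, Positivity of Riesz functionals and solutions of quadratic and quartic moment problems, \textit{J. Funct. Anal.} 258 (2010), 328--356.

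\bibitem[Glu]{Glu} E. D. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, \textit{Math. USSR-Sb.} 64 (1989), 85--96.

\bibitem[Hil]{Hil} D. Hilbert, \"Uber die Darstellung definiter Formen als Summe von Formenquadraten, \textit{Math. Ann.} 32 (1888), 342--350.

\bibitem[Kel]{Kel} O. D. Kellogg, On bounded polynomials in several variables, \textit{Math. Z.} 27 (1928), 55--64.

\bibitem[K\v SZ]{KSZ} I. Klep, T. \v Strekelj and A. Zalar, A random copositive matrix is completely positive with positive probability, \textit{SIAM J. Appl. Algebra Geom.} 8 (2024).

\bibitem[MP]{MP} V. D. Milman and A. Pajor, Entropy and asymptotic geometry of non-symmetric convex bodies, \textit{Adv. Math.} 152 (2000), 314--335.

\bibitem[NS]{NS} F. Nazarov and M. Sodin, On the number of nodal domains of random spherical harmonics, \textit{Amer. J. Math.} 131 (2009), 1337--1357.

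\bibitem[Pei]{Pei} R. Peierls, On Ising's model of ferromagnetism, \textit{Proc. Cambridge Philos. Soc.} 32 (1936), 477--481.

\bibitem[Rez]{Rez} B. Reznick, Uniform denominators in Hilbert's seventeenth problem, \textit{Math. Z.} 220 (1995), 75--97.

\bibitem[Sche]{Sche} C. Scheiderer, Sums of squares of regular functions on real algebraic varieties, \textit{Trans. Amer. Math. Soc.} 352 (2000), 1039--1069.

\bibitem[Sch]{Sch} K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, \textit{Math. Ann.} 289 (1991), 203--206.

\bibitem[\v Sid]{Sid} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, \textit{J. Amer. Statist. Assoc.} 62 (1967), 626--633.

\bibitem[TB]{TB} A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas and J. Vera, Optimal degree bounds for sum-of-squares representations, arXiv:2610.24638.

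\end{thebibliography}

\end{document}
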